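# Heterogeneous Cahn–Hilliard functionals with wells of bounded variation and below

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the sharp interface limit of the vectorial Cahn–Hilliard functional for potentials with finitely many space-dependent wells of low regularity. The wells can be arbitrary bounded functions of bounded variation, they may merge, and no growth rate near them is prescribed. The Γ-limit is a surface energy given by a geodesic problem, and Cantor parts do not contribute to it. If the potential grows at most like the $q$-th power of the distance from the wells, these may also contain a $C^{0,\alpha}$ part with $\alpha>2/(q+2)$. We prove that this exponent is optimal.

## 1. Introduction

The Cahn–Hilliard functional describes how a mixture separates into stable phases. In a heterogeneous container $\Omega\subset\mathbb R^N$, the energy of a state $u:\Omega\to\mathbb R^M$ is

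$$\mathcal F_\varepsilon(u):=\int_\Omega\Big[\frac1\varepsilon W(x,u)+\varepsilon|\nabla u|^2\Big]dx. \tag{1.1}$$

The potential $W(x,\cdot)\ge0$ vanishes at the wells $z_1(x),\dots,z_k(x)$, and $\varepsilon$ is the width of a transition layer.

When $W$ does not depend on $x$, the limit as $\varepsilon\to0$ is a weighted perimeter. The scalar case is due to Modica and Mortola [MM], Modica [Mod] and Sternberg [Ste]. Vectorial problems were treated by Fonseca and Tartar [FT], Baldo [Bal] and Ambrosio [Amb].

Moving wells were studied by Bouchitté [Bou], for two scalar Lipschitz wells. Cristoferi and Gravina [CG] treated several vectorial Lipschitz wells near which $W$ is quadratic. Cristoferi, Fonseca and Ganedi [CFG] allowed quadratic bounds and jumps across polyhedral sets. Poliakovsky [Pol1, Pol2] proved general upper bounds at $BV$ states for $C^1$ integrands, and abstract lower bounds under a relative continuity condition in $x$. A second order model with smooth moving wells is analyzed in [DDFS].

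The closest result, and to our knowledge the one with the weakest regularity assumptions, is due to Cristoferi, Deutsch and Pignatelli [CDP]. They prove compactness for two separated $BV$ wells. For Γ-convergence they require in addition that:

- the wells are in $W^{1,2}\cap C^0$ on each set of a piecewise $C^2$ partition, and jump across its interfaces;
- $W$ is comparable to a doubling function of the distance from the wells;
- after an affine change of the phase variable, the oscillation of $W$ in $x$ is small relative to $W$ itself.

They leave multiple wells and rougher wells to future work.

The aim of this paper is to remove these three conditions and to find how rough the wells can be. Theorem 2.7 gives Γ-convergence for any finite number of bounded $BV$ wells, which may merge. In $x$ we only ask that $W$ be a uniform limit of step functions. The theorem also covers wells in $BV+C^{0,\alpha}$ with $\alpha>2/(q+2)$, where $q$ is the growth exponent at the wells. Theorem 2.8 shows that the conclusion fails at $\alpha=2/(q+2)$; we do not identify the limit in that case. For quadratic growth and separated wells, Theorem 2.9 gives a Besov condition which is sufficient, and also necessary for a natural class of wells.

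The upper bounds in [CG, CFG, CDP] rely on a bound for the Euclidean length of geodesics. Our proofs need no such bound. For the lower bound we use the blow-up method [FM] and the classical composition with a geodesic distance. We flatten this distance near the wells, so that it remains admissible for all nearby potentials. For the upper bound we split the state into a step function and a small remainder. The step function is smoothed by mollification, following an idea of Poliakovsky [Pol1]. The remainder is replaced by a Lipschitz function that agrees with it outside a set of measure $O(\varepsilon)$, which is why no growth rate is needed.

## 2. Assumptions and main results

Let $N,M\ge1$, let $\Omega\subset\mathbb R^N$ be bounded and open with Lipschitz boundary, and let $W:\Omega\times\mathbb R^M\to[0,\infty)$ be a Carathéodory function. We define $\mathcal F_\varepsilon$ by (1.1) on $W^{1,2}(\Omega;\mathbb R^M)$, and as $+\infty$ elsewhere in $L^1(\Omega;\mathbb R^M)$. Throughout, $\varepsilon_n\to0^+$ is an arbitrary sequence. A *modulus* is a continuous, strictly increasing function on $[0,\infty)$ that vanishes at $0$.

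**Definition 2.1.** A *partition* is a finite partition $\mathcal P$ of $\Omega$ into sets of finite perimeter in $\Omega$. Its *interface* is $\Sigma_{\mathcal P}:=\Omega\cap\bigcup_{P\in\mathcal P}\partial^*P$. A *step function* is constant on each piece of some partition. A map from $\Omega$ to a Banach space is *regulated* if it is an $L^\infty$-limit of step functions.

Functions in $C^0(\overline\Omega)$ and in $BV(\Omega)\cap L^\infty(\Omega)$ are regulated (see Lemma 3.1). So is any continuous function of finitely many real regulated functions.

We use the following assumptions.

**(H1)** There are regulated $z_1,\dots,z_k:\Omega\to\mathbb R^M$ and a continuous non-decreasing $f\ge 0$, positive on $(0,\infty)$, such that for a.e. $x$, all $i$ and all $p$,
$$W(x,z_i(x))=0,\qquad W(x,p)\ge f\big(\operatorname{dist}(p,Z(x))\big),\qquad Z(x):=\{z_1(x),\dots,z_k(x)\}.$$

**(H2)** The function $W(\cdot,p)$ is regulated for every $p$, and the functions $W(x,\cdot)$, $x\in\Omega$, are equicontinuous on every ball.

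**(H3)** We have $z_i=\beta_i+c_i$, where $\beta_i\in BV(\Omega;\mathbb R^M)\cap L^\infty$ and $c_i:\mathbb R^N\to\mathbb R^M$ has modulus of continuity $\phi$. Moreover, there is a modulus $g$ such that $W(x,p)\le g(|p-z_i(x)|)$ whenever $|p-z_i(x)|\le1$, and
$$\lim_{h\to0^+}\frac{\phi(h)}{h}\sqrt{g(\Lambda\phi(h))}=0\qquad\text{for every }\Lambda>0. \tag{2.1}$$

**(H4)** There is $C>0$ such that $W(x,p)\ge|p|/C$ for $|p|\ge C$.

**Remark 2.2.** By (H1) and (H2), some modulus $g$ always exists. Hence *(H3) holds automatically when the wells are in $BV$*: take $c_i=0$ and $\phi(h)=h$. If $g(t)=Ct^q$ and $\phi(h)=Ch^\alpha$, then (2.1) means $\alpha>2/(q+2)$.

**Remark 2.3.** Assumption (H2) holds for $W(x,p)=V(x,\zeta(x),p)$ whenever $V$ is continuous on $\overline\Omega\times\mathbb R^d\times\mathbb R^M$ and $\zeta\in BV(\Omega;\mathbb R^d)\cap L^\infty$. In particular, the hypotheses of the Γ-convergence theorem of [CDP] imply (H1)–(H4). Our assumptions also allow $W$ to vanish at a well to infinite order, logarithmically, or at different rates in different directions.

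Regulated functions have one-sided traces $\mathcal H^{N-1}$-a.e. (see Section 3.2). We denote those of $u$ and $W$ by $u^\pm(x)$ and $W^\pm(x)=W^\pm(x,\cdot)$, and we set $J_u:=\{u^+\ne u^-\}$.

**Definition 2.4.** For a continuous $V:\mathbb R^M\to[0,\infty)$, let
$$d_V(p,q):=\inf\Big\{\int_0^12\sqrt{V(\gamma)}\,|\gamma'|\,dt:\ \gamma\in W^{1,1}([0,1];\mathbb R^M),\ \gamma(0)=p,\ \gamma(1)=q\Big\}.$$
Let $\mathcal A$ be the set of regulated $u$ with $u(x)\in Z(x)$ a.e. For $u\in\mathcal A$, set
$$\sigma_u(x):=\inf_{r\in\mathbb R^M}\big[d_{W^-(x)}(u^-(x),r)+d_{W^+(x)}(r,u^+(x))\big],\qquad \mathcal F_0(u):=\int_{J_u}\sigma_u\,d\mathcal H^{N-1}.$$
Set $\mathcal F_0:=+\infty$ on $L^1(\Omega;\mathbb R^M)\setminus\mathcal A$.

In the setting of [CDP], this is their limiting functional.

**Example 2.5.** The existence of traces cannot replace (H2). On $(-1,1)$ take $W=m(x)(1-p^2)^2$, where $m=1/4$ on the intervals $[2^{-j},2^{-j}+4^{-j}]$, $j\ge2$, and $m=1$ elsewhere. Then $m$ has one-sided approximate limits everywhere, equal to $1$ at the origin. The formula above assigns the energy $8/3$ to $\operatorname{sign}x$. Moving the jump into the $j$-th interval and letting $j\to\infty$ shows that the Γ-limsup is at most $4/3$.

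We can now state the results.

**Theorem 2.6.** *Assume (H1). If $\sup_n\mathcal F_{\varepsilon_n}(u_n)<\infty$, then a subsequence of $\{u_n\}$ converges in measure to some $u\in\mathcal A$. If (H4) also holds, the convergence is in $L^1$.*

**Theorem 2.7.** *Assume (H1)–(H3). Then $\mathcal F_{\varepsilon_n}$ Γ-converges to $\mathcal F_0$ in $L^1(\Omega;\mathbb R^M)$.*

The next two theorems concern the optimality of (H3).

**Theorem 2.8.** *Let $q>0$, $0<\alpha\le2/(q+2)$, $\Omega=(0,1)^N$ and $M=1$. Let $f(t)=t^q$ for $t\le1$ and $f(t)=t$ for $t\ge1$. There is $c\in C^{0,\alpha}(\mathbb R)$ such that, for*
$$W(x,p):=f\big(\operatorname{dist}(p,\{c(x_1),c(x_1)+1\})\big),$$
*we have $\liminf_{\varepsilon\to0}\inf\mathcal F_\varepsilon>0$. This limit is $+\infty$ if $\alpha<2/(q+2)$.*

This potential satisfies (H1), (H2) and (H4), and $\mathcal F_0$ vanishes at both wells. Thus the conclusion of Theorem 2.7 fails for it.

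We call the wells *separated* if $|z_i-z_l|\ge\delta>0$ a.e. for $i\ne l$. Consider the condition
$$\int_{\Omega\cap(\Omega-h)}|c(x+h)-c(x)|^2dx=o(|h|)\qquad\text{as }h\to0. \tag{2.2}$$
It is satisfied, for instance, by every $c\in H^{1/2}(\Omega;\mathbb R^M)$.

**Theorem 2.9.** *Assume (H1) and (H2), and let the wells be separated.*

*(i) Suppose that $W(x,p)\le C|p-z_i(x)|^2$ for $|p-z_i(x)|\le1$. Suppose also that $z_i=\beta_i+c_i$, with $\beta_i\in BV\cap L^\infty$ and with $c_i\in C^0(\overline\Omega;\mathbb R^M)$ satisfying (2.2). Then $\mathcal F_{\varepsilon_n}$ Γ-converges to $\mathcal F_0$ in $L^1$.*

*(ii) Suppose that $f(t)\ge t^2/C$ for $t\le1$, that the wells are continuous on $\overline\Omega$, and that $|z_i(x)-z_i(y)|\le C|z_l(x)-z_l(y)|$ for all $i,l,x,y$. If $\mathcal F_{\varepsilon_n}$ Γ-converges to $\mathcal F_0$ for every sequence $\varepsilon_n\to0^+$, then each $z_i$ satisfies (2.2).*

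For example, for $W=(p^2-a(x)^2)^2$ with $a$ continuous and positive on $\overline\Omega$, the Γ-limit is $\mathcal F_0$ if and only if $a$ satisfies (2.2).

## 3. Preliminaries

### 3.1. Functions of bounded variation

We use the following facts from [AFP].

**(F1)** (Theorems 3.59, 3.61, 4.17.) Given a partition $\mathcal P$, $\mathcal H^{N-1}$-a.e. $x\in\Omega$ is either a point of density one of a piece, or lies in the reduced boundaries of exactly two pieces. In the second case these pieces blow up to the half-spaces $\{\pm y\cdot\nu>0\}$, and $\mathcal H^{N-1}\llcorner\Sigma_{\mathcal P}$ blows up to $\mathcal H^{N-1}\llcorner\nu^\perp$. The normals of two interfaces agree up to sign $\mathcal H^{N-1}$-a.e. on their intersection.

**(F2)** (Theorem 2.56.) If the upper $(N-1)$-density of a Radon measure $\mu$ is at least a Borel function $\theta$ on a Borel set $B$, then $\mu\ge\theta\,\mathcal H^{N-1}\llcorner B$. In particular, if $\mu(B)=0$, the density vanishes $\mathcal H^{N-1}$-a.e. on $B$.

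**(F3)** (Example 3.97.) If $h\in W^{1,1}\cap L^\infty$ and $P$ has finite perimeter, then $D(h1_P)=1_P\nabla h\,\mathcal L^N+hD1_P$, with the precise representative of $h$ in the last term.

**(F4)** (Proposition 3.21.) There is a bounded extension operator $BV(\Omega)\to BV(\mathbb R^N)$ for which the derivative of the extension does not charge $\partial\Omega$.

**(F5)** (Theorem 5.34.) For $v\in BV(\mathbb R^N)$ and $\Lambda>0$, there is a $\Lambda$-Lipschitz function that equals $v$ outside a set of measure at most $C_N|Dv|(\mathbb R^N)/\Lambda$.

**Lemma 3.1.** *Let $v\in BV(\Omega;\mathbb R^d)\cap L^\infty$ and $\eta>0$. There is a step function $s$, on a partition $\mathcal P$, with*
$$\|s-v\|_\infty\le\eta,\qquad |Ds|(\Omega)+\eta\,\mathcal H^{N-1}(\Sigma_{\mathcal P})\le C_d|Dv|(\Omega).$$

*Proof.* Arguing on components, we may take $d=1$. Let $s_t:=\eta\lfloor v/\eta+t\rfloor$. By the coarea formula, $\int_0^1|Ds_t|(\Omega)\,dt=|Dv|(\Omega)$. Choose $t$ with $|Ds_t|(\Omega)\le|Dv|(\Omega)$, and let $\mathcal P$ consist of the level sets of $s_t$. Each jump of $s_t$ has size at least $\eta$. ∎

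**Lemma 3.2.** *Let $v\in BV(\Omega;\mathbb R^d)\cap L^\infty$ and $\Lambda>0$. There is a Lipschitz function $v^\Lambda$ with $\|v^\Lambda\|_\infty\le\|v\|_\infty$ and*
$$|\{v^\Lambda\ne v\}|\le\frac{C}{\Lambda}\|v\|_{BV},\qquad\int_\Omega|\nabla v^\Lambda|^2dx\le C\Lambda\|v\|_{BV},$$
*where $C=C(\Omega,d)$.*

*Proof.* Apply (F4) and (F5) to each component, and project onto the closed ball of radius $\|v\|_\infty$. Since $\nabla v^\Lambda=\nabla v$ a.e. on $\{v^\Lambda=v\}$,
$$\int_\Omega|\nabla v^\Lambda|^2\le C\Lambda\int_\Omega|\nabla v|+C\Lambda^2|\{v^\Lambda\ne v\}|.\qquad∎$$

### 3.2. Regulated functions

By (F1), for countably many step functions there is one Borel unit field $\nu$ with the following property. At $\mathcal H^{N-1}$-a.e. $x\in\Omega$, each of these functions $v$ satisfies
$$v(x+ry)\to v^\pm(x)\quad\text{in }L^1_{\rm loc}(\{\pm y\cdot\nu(x)\ge0\})\text{ as }r\to0,$$
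for some values $v^\pm(x)$, possibly equal. This property passes to uniform limits, and so it defines the traces of regulated functions. We always use a common $\nu$ for all functions involved.

Two consequences will be used repeatedly.

- A closed relation that holds a.e. among regulated functions also holds among their traces.
- Suppose that $v$ oscillates by at most $\eta$ on each piece of $\mathcal P$. Then $v^\pm(x)$ is within $\eta$ of the values of $v$ on the piece lying on the corresponding side of $x$. In particular, $|v^+-v^-|\le\eta$ $\mathcal H^{N-1}$-a.e. outside $\Sigma_{\mathcal P}$.

Under (H2), the map $x\mapsto W(x,\cdot)$ is regulated with values in $C^0(\overline B_R)$ for every $R$. To see this, take a finite net of points $p$ and a common refinement of their partitions. This defines $W^\pm(x)$. These functions inherit the bounds in (H1) and (H3), with wells $z_i^\pm(x)$. Moreover, $u^\pm\in Z^\pm:=\{z_1^\pm,\dots,z_k^\pm\}$ for $u\in\mathcal A$.

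The density $\sigma_u$ is unchanged when $\nu$ is reversed, and it vanishes outside $J_u$. It is Borel, being an upper semicontinuous function of $(W^\pm,u^\pm)$.

If the wells are separated, every $u\in\mathcal A$ has the form
$$u=\sum_{i=1}^kz_i1_{E_i}\qquad\text{for a partition }\mathcal E=\{E_1,\dots,E_k\}. \tag{3.1}$$
Indeed, the index of the well is constant on any piece where $u$ and all the $z_i$ oscillate by less than $\delta/2$.

### 3.3. Γ-convergence

Let $\mathcal F''(u)$ be the infimum of $\limsup_n\mathcal F_{\varepsilon_n}(u_n)$ over all sequences $u_n\to u$ in $L^1$. This infimum is attained, and $\mathcal F''$ is lower semicontinuous in $L^1$ (see [DM]). Hence Γ-convergence follows from the liminf inequality together with $\mathcal F''\le\mathcal F_0$.

## 4. Technical results

### 4.1. Properties of the geodesic distance

The function $d_V$ satisfies the triangle inequality, and testing with a segment gives
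$$d_V(p,q)\le2|p-q|\max_{[p,q]}\sqrt V. \tag{4.1}$$
We write $\operatorname{lip}\psi(p):=\limsup_{q\to p}|\psi(q)-\psi(p)|/|q-p|$. The next lemma is what allows us to freeze the potential.

**Lemma 4.1.** *Let $V^\pm\ge0$ be continuous, with finitely many zeros, and bounded away from zero outside a ball. Let $p^\pm\in\mathbb R^M$, $\kappa\in(0,1)$, and*
$$\sigma_0:=\inf_r\,[d_{V^-}(p^-,r)+d_{V^+}(r,p^+)].$$
*There are Lipschitz functions $\psi^\pm:\mathbb R^M\to[0,\sigma_0]$ and $m_0\in\mathbb N$ such that:*

1. *$\psi^+\le\psi^-$ on $\mathbb R^M$;*
2. *$\psi^+(p^+)-\psi^-(p^-)\ge(1-\kappa)(\sigma_0-\kappa)$;*
3. *$\operatorname{lip}\psi^\pm\le2\sqrt V$ on $\mathbb R^M$ for every $V\ge0$ with $V\ge V^\pm-1/m_0$ on $B_{m_0}$.*

*Proof.* Set
$$\xi^-:=\min\{d_{V^-}(p^-,\cdot),\sigma_0\},\qquad\xi^+:=\max\{\sigma_0-d_{V^+}(\cdot,p^+),0\}.$$
Then $0\le\xi^+\le\xi^-\le\sigma_0$, $\xi^-(p^-)=0$ and $\xi^+(p^+)=\sigma_0$. By (4.1), $\operatorname{lip}\xi^\pm\le2\sqrt{V^\pm}$. Both functions are constant outside a ball, because the two distances tend to infinity at infinity.

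Let $O\subset\mathbb R$ be an open set with $|O|\le\kappa$ that contains the values of $\xi^\pm$ at the zeros of $V^\pm$. Define
$$\psi^\pm(p):=(1-\kappa)\,\big|[0,\xi^\pm(p)]\setminus O\big|.$$
Properties 1 and 2 follow, and $\operatorname{lip}\psi^\pm\le2(1-\kappa)\sqrt{V^\pm}$. Moreover, $\psi^\pm$ is locally constant outside a compact set $K^\pm$ on which $V^\pm>0$. For large $m_0$ we have $K^\pm\subset B_{m_0}$ and $(1-\kappa)^2V^\pm\le V^\pm-1/m_0$ on $K^\pm$. This gives property 3. ∎

### 4.2. Smoothing a step function

The following lemma is a variant of the mollification method of [Pol1]. We give a direct proof.

**Lemma 4.2.** *Let $\mathcal P=\{P_1,\dots,P_m\}$ be a partition, $s=\sum_js_j1_{P_j}$, and $T>0$. Let $U_j:\mathbb R^M\to[0,\infty)$ be continuous with $U_j(s_j)=0$. For $j<l$, let $\gamma_{jl}$ be a smooth curve equal to $s_j$ on $(-\infty,-T]$ and to $s_l$ on $[T,\infty)$, and set*
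$$\tau_{jl}:=\int_{-T}^0U_j(\gamma_{jl})\,dt+\int_0^TU_l(\gamma_{jl})\,dt+\int_{-T}^T|\gamma_{jl}'|^2dt.$$
*Then there are $s^\varepsilon\in C^\infty(\overline\Omega;\mathbb R^M)$ with $|\{s^\varepsilon\ne s\}|=O(\varepsilon)$ and*
$$\lim_{\varepsilon\to0}\sum_j\int_{P_j}\Big[\frac1\varepsilon U_j(s^\varepsilon)+\varepsilon|\nabla s^\varepsilon|^2\Big]dx=\sum_{j<l}\tau_{jl}\,\mathcal H^{N-1}(\Omega\cap\partial^*P_j\cap\partial^*P_l).$$

*Proof.* **Step 1: Construction.** Let $\varrho$ be a radial mollifier that is positive exactly on $B_{2T}$. The function $H(t):=\int_{\{y_1<t\}}\varrho\,dy$ is a diffeomorphism from $(-2T,2T)$ onto $(0,1)$.

Let $\mathbf e_1,\dots,\mathbf e_m$ be the canonical basis of $\mathbb R^m$. For $\lambda$ near the edge $[\mathbf e_j,\mathbf e_l]$, $j<l$, set $\Phi(\lambda):=\gamma_{jl}(H^{-1}(\lambda_l))$. This is understood as $s_j$ if $\lambda_l\le H(-T)$, and as $s_l$ if $\lambda_l\ge H(T)$. Distinct edges meet only at vertices, and near $\mathbf e_j$ all the definitions give $s_j$. Using a cut-off, we obtain $\Phi\in C_c^\infty(\mathbb R^m;\mathbb R^M)$ which equals $s_j$ near $\mathbf e_j$ and satisfies
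$$\Phi\big(\mathbf e_j+H(t)(\mathbf e_l-\mathbf e_j)\big)=\gamma_{jl}(t)\qquad\text{for all }t\in\mathbb R. \tag{4.2}$$

By (F4) and truncation, extend $\chi:=\sum_j\mathbf e_j1_{P_j}$ to a bounded $BV$ function on $\mathbb R^N$ with $|D\chi|(\partial\Omega)=0$. The measure $\mu:=|D\chi|/\sqrt2$ equals $\mathcal H^{N-1}\llcorner\Sigma_{\mathcal P}$ in $\Omega$. Define
$$\lambda_\varepsilon:=\chi*\varrho_\varepsilon,\qquad s^\varepsilon:=\Phi(\lambda_\varepsilon),\qquad G_\varepsilon:=\sum_j1_{P_j}\big[U_j(s^\varepsilon)+|\varepsilon\nabla s^\varepsilon|^2\big].$$

**Step 2: Domination.** The functions $\varepsilon\nabla\lambda_\varepsilon$ are uniformly bounded, and $\Phi$ is constant near the vertices. Hence
$$G_\varepsilon+1_{\Omega\cap\{s^\varepsilon\ne s\}}\le C|\lambda_\varepsilon-\chi|.$$
Since $\|\lambda_\varepsilon-\chi\|_{L^1}\le C\varepsilon$, the measure estimate follows. With $L:=2T+1$, we also have the local bound $\int_{B_\varepsilon(x)}|\lambda_\varepsilon-\chi|\le C\varepsilon\,\mu(B_{L\varepsilon}(x))$. Therefore the functions
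$$a_\varepsilon(x):=\frac{\int_{B_\varepsilon(x)}G_\varepsilon}{\varepsilon\,\mu(B_{L\varepsilon}(x))}\qquad(\text{with }0/0:=0)$$
are uniformly bounded. By Fubini's theorem,
$$\frac1\varepsilon\int G_\varepsilon\,dx=\frac1{|B_1|}\int_{\mathbb R^N}\int_{B_L}a_\varepsilon(y+\varepsilon\xi)\,d\xi\,d\mu(y). \tag{4.3}$$

**Step 3: Blow-up.** If $y\notin\overline\Omega$, the inner integral vanishes for small $\varepsilon$. Let $y\in\Omega\cap\partial^*P_j\cap\partial^*P_l$ be as in (F1), with $j<l$ and $\nu$ pointing into $P_l$. Then $\lambda_\varepsilon(y+\varepsilon\zeta)\to\mathbf e_j+H(\zeta\cdot\nu)(\mathbf e_l-\mathbf e_j)$ in $C^1_{\rm loc}$.

By (4.2), $G_\varepsilon(y+\varepsilon\zeta)\to G(\zeta\cdot\nu)$ in $L^1_{\rm loc}$. Here $G$ is the integrand defining $\tau_{jl}$, which is supported in $[-T,T]$. Thus, for $\xi\in B_L$,
$$a_\varepsilon(y+\varepsilon\xi)\to\frac{\int_{B_1(\xi)}G(\zeta\cdot\nu)\,d\zeta}{\mathcal H^{N-1}(\nu^\perp\cap B_L(\xi))}.$$
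The limit depends only on $t=\xi\cdot\nu$, and its denominator is the area of the slice $B_L\cap\{\xi\cdot\nu=t\}$. Its integral over $B_L$ is therefore
$$\int_{-L}^L\int_{B_1(t\nu)}G(\zeta\cdot\nu)\,d\zeta\,dt=|B_1|\,\tau_{jl}.$$
We conclude by dominated convergence in (4.3). ∎

### 4.3. An approximation result for merging wells

When the wells merge, a state of finite energy need not have the form (3.1). We show that states of that form are dense in energy.

**Proposition 4.3.** *Assume (H1)–(H3). Let $\mathcal F_0(u)<\infty$ and $\kappa\in(0,1)$. There is $\hat u$ of the form (3.1) with*
$$\|\hat u-u\|_\infty\le\kappa,\qquad\mathcal F_0(\hat u)\le(1+2\kappa)\mathcal F_0(u)+C\kappa,$$
*where $C$ does not depend on $\kappa$.*

*Proof.* The idea is to group the wells into clusters that are much smaller than their mutual distances, and to keep one well from each cluster.

**Step 1: Choice of scales.** Let $\Psi(t):=2t\sqrt{g(t)}$. By (4.1),
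$$d_{W^\pm}(z_i^\pm,p)\le\Psi(|p-z_i^\pm|)\qquad\text{if }|p-z_i^\pm|\le1. \tag{4.4}$$
For small $t>0$, define $h$ by $\phi(h)=t/2$. Apply Lemma 3.1 to each $\beta_i$ with $\eta=t/2$, and refine by a grid of cubes of diameter $h$. This gives a partition $\mathcal Q(t)$ and step functions $z_i^t$ on it with
$$\|z_i-z_i^t\|_\infty\le t,\qquad\Pi(t):=\mathcal H^{N-1}(\Sigma_{\mathcal Q(t)})\le C/t+C/h.$$
By (2.1), $\Psi(6kt)\Pi(t)\to0$ as $t\to0$. We can therefore choose $t_1>\dots>t_{k+1}$, one after the other, such that $6kt_1\le\kappa$, $g(2t_1)\le\kappa^2$, and
$$\Psi(6kt_j)\Pi(t_j)\le\kappa,\qquad8t_{j+1}\le t_j,\qquad\Psi(6kt_{j+1})\le\kappa\,t_j\sqrt{f(t_j/4)}. \tag{4.5}$$

**Step 2: Clusters.** At a point $x$, join the indices $i$ and $l$ if $|z_i^{t_j}(x)-z_l^{t_j}(x)|\le4t_j$. Call the connected components of this graph the *clusters of level $j$*. Wells in the same cluster are within $6kt_j$ of each other, and wells in different clusters are more than $2t_j$ apart.

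The clusters of level $j+1$ refine those of level $j$. There are $k+1$ levels and at most $k$ clusters, so there is a first $j=j(x)\le k$ for which levels $j$ and $j+1$ have the same clusters. Let $\iota(x)$ be the least index of the cluster of level $j(x)$ to which $u(x)$ belongs. Set $\hat u(x):=z_{\iota(x)}(x)$. Then
$$|\hat u(x)-u(x)|\le6kt_{j(x)+1}\le\kappa.$$

Take a common refinement of the $\mathcal Q(t_j)$ on whose pieces $u$ and all the $z_i$ oscillate by at most $t_{k+1}$. On each piece, $j(\cdot)$ and the clusters are constant. So is $\iota$, by the separation between clusters. Hence $\hat u$ has the form (3.1).

**Step 3: Energy estimate.** Fix a point where all traces exist, and let $j:=\min\{j^-,j^+\}$. By (4.4) and the triangle inequality,
$$\sigma_{\hat u}\le\sigma_u+2\Psi(6kt_{j+1}). \tag{4.6}$$
If the point lies in $\Sigma_{\mathcal Q(t_l)}$ for some $l\le j+1$, the last term is at most $2\Psi(6kt_l)$. By (4.5), such points contribute a total excess of at most $2(k+1)\kappa$.

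At $\mathcal H^{N-1}$-a.e. other point, the clusters of all levels up to $j+1$ are the same on both sides. Hence $j^-=j^+=j$, and $|z_i^+-z_i^-|\le2t_{j+1}$ for all $i$. There are two cases.

*Case $\iota^-=\iota^+=i$.* By (4.4), $\sigma_{\hat u}\le\Psi(|z_i^+-z_i^-|)\le2\kappa|\beta_i^+-\beta_i^-|$. These points contribute at most $2\kappa\sum_i|D\beta_i|(\Omega)$.

*Case $\iota^-\ne\iota^+$.* Let $S$ be the set of the $z_i^-$ with $i$ in the cluster of $\iota^-$. Then $u^-\in S$ and $\operatorname{dist}(u^+,S)\ge2t_j-2t_{j+1}\ge t_j$. Every curve from $u^-$ to $u^+$ thus has length at least $t_j/2$ inside
$$\{t_j/2\le\operatorname{dist}(\cdot,S)\le t_j\}.$$
On this set the distance from $Z^-$ is at least $t_j/2$, and the distance from $Z^+$ is at least $t_j/4$. Therefore $\sigma_u\ge t_j\sqrt{f(t_j/4)}$. Now (4.5) and (4.6) give $\sigma_{\hat u}\le(1+2\kappa)\sigma_u$.

Adding the three contributions proves the claim. ∎

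## 5. Compactness

*Proof of Theorem 2.6.* **Step 1: A nearby sequence bounded in $BV$.** Fix $\eta>0$. Choose a partition $\{P_j\}$ and points $z_{ij}$ with $|z_i-z_{ij}|\le\eta$ a.e. on $P_j$. Let $K_j:=\bigcup_i\overline B_{2\eta}(z_{ij})$.

Choose $\psi_j\in C_c^1(\mathbb R^M;\mathbb R^M)$ which, on each connected component of $K_j$, equals the center of one of the balls of that component. On $K_j$ we have $\nabla\psi_j=0$ and $|\psi_j(p)-p|\le4k\eta$. If $x\in P_j$ and $p\notin K_j$, then $W(x,p)\ge f(\eta)$. Hence
$$\int_{P_j}|\nabla(\psi_j(u_n))|\,dx\le C_\eta\int_\Omega2\sqrt{W(x,u_n)}\,|\nabla u_n|\,dx\le C_\eta\mathcal F_{\varepsilon_n}(u_n).$$
By (F3), the sequence $y_n:=\sum_j1_{P_j}\psi_j(u_n)$ is bounded in $BV$. Outside a set of measure at most $C\varepsilon_n/f(\eta)$, the function $y_n$ takes values in the finite set $\{z_{ij}\}$, and $|u_n-y_n|\le4k\eta$.

**Step 2: Conclusion.** By a diagonal argument, there is a subsequence along which $y_n\to y^\eta$ in $L^1$ for every $\eta=1/m$. Each $y^\eta$ is a $BV$ function with finitely many values, and so it is a step function. By Step 1, $\{u_n\}$ is Cauchy in measure, and its limit satisfies $\|u-y^\eta\|_\infty\le4k\eta$. Thus $u$ is regulated.

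Since $\int_\Omega f(\operatorname{dist}(u_n,Z))\,dx\to0$, we have $u\in Z$ a.e. Finally, (H4) gives $\int_{\{|u_n|\ge C\}}|u_n|\,dx\to0$, and so the convergence holds in $L^1$. ∎

## 6. Liminf inequality

The lower bound does not require (H3).

**Theorem 6.1.** *Assume (H1) and (H2). If $u_n\to u$ in $L^1$, then $\mathcal F_0(u)\le\liminf_n\mathcal F_{\varepsilon_n}(u_n)$.*

*Proof.* **Step 0: The setup.** We may assume that the liminf is a finite limit. By Theorem 2.6, $u\in\mathcal A$. Along a subsequence,
$$\mu_n:=2\sqrt{W(x,u_n)}\,|\nabla u_n|\,\mathcal L^N\overset{*}{\rightharpoonup}\mu,\qquad\mu(\Omega)\le\lim_n\mathcal F_{\varepsilon_n}(u_n).$$
By (F2), it suffices to show that the upper $(N-1)$-density of $\mu$ is at least $\sigma_u$ at $\mathcal H^{N-1}$-a.e. point of $J_u$.

For each $m$, choose a partition $\mathcal P_m$ on whose pieces both $u$ and $x\mapsto W(x,\cdot)\in C^0(\overline B_m)$ oscillate by at most $1/m$. For $\mathcal H^{N-1}$-a.e. $x_0\in J_u$ and all large $m$, the point $x_0$ lies between two pieces $P^\pm$ of $\mathcal P_m$, with $\nu:=\nu(x_0)$ pointing into $P^+$. Moreover,
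$$W(x,\cdot)\ge W^\pm(x_0,\cdot)-1/m\quad\text{on }B_m,\text{ for a.e. }x\in P^\pm. \tag{6.1}$$
We may also assume that the non-negative measure
$$\vartheta:=\big(|D1_{P^+}|-\nu\cdot D1_{P^+}\big)+|D1_{P^+\cup P^-}|$$
satisfies $\vartheta(B_r(x_0))=o(r^{N-1})$. For the first term this follows from $x_0\in\partial^*P^+$. For the second it follows from (F2), because $P^+\cup P^-$ has density one at $x_0$.

**Step 1: A differential inequality.** Fix such a point $x_0$ and $\kappa\in(0,1)$. Apply Lemma 4.1 with $V^\pm=W^\pm(x_0)$ and $p^\pm=u^\pm(x_0)$, so that $\sigma_0=\sigma_u(x_0)$. Take $m\ge m_0$ large, and set
$$h_n:=1_{P^-}\psi^-(u_n)+1_{P^+}\psi^+(u_n).$$
By (6.1) and property 3 of the lemma, the absolutely continuous part of $\nu\cdot Dh_n$ is at most $\mu_n$. By (F3), its singular part is
$$\big(\psi^+(u_n)-\psi^-(u_n)\big)\,\nu\cdot D1_{P^+}+\psi^-(u_n)\,\nu\cdot D1_{P^+\cup P^-}.$$
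This is at most $\sigma_0\vartheta$, since $-\sigma_0\le\psi^+-\psi^-\le0$ and $0\le\psi^-\le\sigma_0$. Letting $n\to\infty$, we obtain, in the sense of distributions,
$$\nu\cdot Dh\le\mu+\sigma_0\vartheta,\qquad h:=1_{P^-}\psi^-(u)+1_{P^+}\psi^+(u). \tag{6.2}$$

**Step 2: Blow-up.** Test (6.2) with $\zeta((x-x_0)/r)$, where $\zeta\in C_c^1(B_1;[0,1])$, and divide by $r^{N-1}$. The functions $h(x_0+ry)$ converge in $L^1_{\rm loc}$ to $\psi^\pm(u^\pm(x_0))$ on $\{\pm y\cdot\nu>0\}$. By property 2,
$$\liminf_{r\to0}\frac{\mu(B_r(x_0))}{r^{N-1}}\ge-\lim_{r\to0}\int h(x_0+ry)\,\partial_\nu\zeta(y)\,dy\ge(1-\kappa)(\sigma_0-\kappa)\int_{\nu^\perp}\zeta\,d\mathcal H^{N-1}.$$
We conclude by letting $\zeta\uparrow1_{B_1}$ and $\kappa\to0$. ∎

## 7. Limsup inequality

We call a potential *uniform* if $x\mapsto W(x,\cdot)$ is regulated with values in $C_b(\mathbb R^M)$, and $|W(x,p)-W(x,q)|\le\omega(|p-q|)$ for some modulus $\omega$. For a uniform $W$ and any regulated $u$, we define $\sigma_u$ by the formula in Definition 2.4. We first treat step functions.

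**Lemma 7.1.** *Let $W$ be uniform, let $s$ be a step function with $W(x,s(x))=0$ a.e., and let $\kappa>0$. There are smooth functions $s_n$ with $|\{s_n\ne s\}|=O(\varepsilon_n)$ and*
$$\limsup_n\mathcal F_{\varepsilon_n}(s_n)\le\int_{J_s}\sigma_s\,d\mathcal H^{N-1}+\kappa.$$

*Proof.* **Step 1: Profiles of bounded duration.** For $x\in J_s$ and $T\ge1$, let $\tau_T(x)$ be the infimum of
$$\int_{-T}^0W^-(x,\gamma)\,dt+\int_0^TW^+(x,\gamma)\,dt+\int_{-T}^T|\gamma'|^2dt$$
over smooth curves equal to $s^-(x)$ on $(-\infty,-T]$ and to $s^+(x)$ on $[T,\infty)$. Since $W^\pm(x,s^\pm(x))=0$, the functions $\tau_T$ are non-increasing in $T$. They are also uniformly bounded.

We claim that $\lim_{T\to\infty}\tau_T\le\sigma_s$. Take two curves competing for $\sigma_s(x)$, and let $a>0$. As in [Mod], reparametrize them so that $|\gamma'|=\sqrt{W^\pm(x,\gamma)+a}$. This takes finite time, and gives
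$$W^\pm(x,\gamma)+|\gamma'|^2\le2\sqrt{W^\pm(x,\gamma)+a}\;|\gamma'|.$$
Join the curves at $t=0$, extend them by constants, and mollify. Letting $a\to0$ with the curves fixed proves the claim.

Since $\mathcal H^{N-1}(J_s)<\infty$, we can fix $T$ with $\int_{J_s}\tau_T\le\int_{J_s}\sigma_s+\kappa/2$.

**Step 2: Freezing the potential.** Given $\eta>0$, choose a partition $\{P_j\}$ into sets of positive measure such that $s=s_j$ on $P_j$ and $W$ oscillates there by at most $\eta$ in $C_b(\mathbb R^M)$. Set
$$U_j(p):=\operatorname*{ess\,sup}_{x\in P_j}W(x,p).$$
Then $U_j$ is continuous, $U_j(s_j)=0$, and $W(x,\cdot)\le U_j\le W(x,\cdot)+\eta$ for a.e. $x\in P_j$.

Apply Lemma 4.2, choosing $\gamma_{jl}$ constant if $s_j=s_l$, and minimizing $\tau_{jl}$ up to $\eta$ otherwise. In the first case $\tau_{jl}=0$. In the second, $\tau_{jl}\le\tau_T+(2T+1)\eta$ a.e. on $\partial^*P_j\cap\partial^*P_l$. It remains to choose $\eta$ with $(2T+1)\eta\,\mathcal H^{N-1}(J_s)\le\kappa/2$. ∎

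The regularity of the wells enters the construction only through the following property.

**Definition 7.2.** The wells are *trackable* if $z_i=\beta_i+c_i$, with $\beta_i\in BV\cap L^\infty$ and $c_i\in C^0(\overline\Omega;\mathbb R^M)$, and there are $c_{i,n}\in W^{1,2}(\Omega;\mathbb R^M)$ with $\|c_{i,n}-c_i\|_\infty\to0$ and
$$\int_\Omega\Big[\frac1{\varepsilon_n}W(x,\beta_i+c_{i,n})+\varepsilon_n|\nabla c_{i,n}|^2\Big]dx\to0. \tag{7.1}$$

**Proposition 7.3.** *Assume (H1) and (H2), and let the wells be trackable. Then $\mathcal F''(u)\le\mathcal F_0(u)$ for every $u$ of the form (3.1).*

*Proof.* **Step 0: Truncation.** For $R>1+\max_i\|z_i\|_\infty$, let $\pi_R$ be the projection onto $\overline B_R$. The potential $W_R(x,p):=W(x,\pi_Rp)$ is uniform and satisfies (7.1). The energy of $\pi_Rv$ for $W$ is at most the energy of $v$ for $W_R$. Moreover, if $v_n\to u$ in measure, then $\pi_Rv_n\to u$ in $L^1$.

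Let $\sigma_u^R$ be the density associated with $W_R$. Every fixed curve lies in $B_R$ for large $R$, so $\limsup_{R\to\infty}\sigma_u^R\le\sigma_u$. By (4.1), $\sigma_u^R\le C|u^+-u^-|$ with $C$ independent of $R$. This bound is integrable, because
$$\int_{J_u}|u^+-u^-|\,d\mathcal H^{N-1}\le\sum_i|D\beta_i|(\Omega)+C\,\mathcal H^{N-1}(\Sigma_{\mathcal E}).$$
By Fatou's lemma, $\limsup_R\int_{J_u}\sigma_u^R\le\mathcal F_0(u)$.

We may therefore replace $W$ by $W_R$. It suffices to find sequences converging to $u$ in measure whose limiting energy exceeds $\int_{J_u}\sigma_u$ by an arbitrarily small amount.

**Step 1: Decomposition of $u$.** Fix $\kappa,\theta,\eta\in(0,1)$. Below, $C$ is independent of these parameters, while $C_\theta$ may depend on $\theta$. Choose $\tilde c_i\in C^\infty(\overline\Omega;\mathbb R^M)$ with $\|c_i-\tilde c_i\|_\infty\le\theta$, and set
$$v:=\sum_i(c_i-\tilde c_i)1_{E_i},\qquad\tilde u:=u-v=\sum_i(\beta_i+\tilde c_i)1_{E_i}\in BV\cap L^\infty.$$
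By Lemma 3.1, $\tilde u=s+w$, where $s$ is a step function and
$$\|w\|_\infty\le\eta,\qquad|Ds|(\Omega)+\|w\|_{BV}\le C_\theta.$$
Let $\rho:=v+w$, so that $u=s+\rho$. The shifted potential
$$\widehat W(x,p):=W(x,p+\rho(x))$$
is uniform, has the same modulus $\omega$, and vanishes at $s(x)$. Let $\hat\sigma$ be the density of $s$ for $\widehat W$.

**Step 2: The sequence.** We approximate $s$, $w$ and $v$ separately.

Let $s_n$ be given by Lemma 7.1 for $\widehat W$, $s$ and $\kappa$.

Let $w_n$ be given by Lemma 3.2 for $w$, with $\Lambda=\sqrt{\omega(2\eta)}/\varepsilon_n$. Then $\|w_n\|_\infty\le\eta$ and
$$\frac{\omega(2\eta)}{\varepsilon_n}|\{w_n\ne w\}|+\varepsilon_n\int_\Omega|\nabla w_n|^2dx\le C_\theta\sqrt{\omega(2\eta)}. \tag{7.2}$$

Let $\chi_n$ be given by Lemma 3.2 for $\chi:=(1_{E_1},\dots,1_{E_k})$, with $\Lambda=1/\varepsilon_n$. Set $v_n:=\sum_i\chi_{n,i}(c_{i,n}-\tilde c_i)$. For large $n$ we have $\|v_n-v\|_\infty\le3k\theta$. Using (7.1), we also have
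$$|\{\chi_n\ne\chi\}|\le C\varepsilon_n,\qquad\limsup_n\varepsilon_n\int_\Omega|\nabla v_n|^2dx\le C\theta^2. \tag{7.3}$$

Define $u_n:=s_n+v_n+w_n\in W^{1,2}(\Omega;\mathbb R^M)$. Outside a set of measure $O(\varepsilon_n)$ we have $|u_n-u|\le\delta_n:=\max_i\|c_{i,n}-c_i\|_\infty$. Thus $u_n\to u$ in measure.

**Step 3: Energy estimate.** First,
$$W(x,u_n)\le W(x,s_n+v_n+w)+\omega(2\eta)1_{\{w_n\ne w\}}.$$
On $E_i\cap\{s_n=s\}\cap\{\chi_n=\chi\}$, the first term on the right equals $W(x,\beta_i+c_{i,n})$. Elsewhere it is at most $\widehat W(x,s_n)+\omega(|v_n-v|)$. Since $|v_n-v|\le\delta_n$ on $\{\chi_n=\chi\}$, we get
$$\begin{aligned}W(x,u_n)\le{}&\widehat W(x,s_n)+\sum_iW(x,\beta_i+c_{i,n})+\omega(2\eta)1_{\{w_n\ne w\}}\\&+\omega(3k\theta)1_{\{\chi_n\ne\chi\}}+\omega(\delta_n)1_{\{s_n\ne s\}}.\end{aligned}$$
The last term has integral $o(\varepsilon_n)$. For the gradient, we use
$$|\nabla u_n|^2\le(1+\kappa)|\nabla s_n|^2+\frac C\kappa\big(|\nabla v_n|^2+|\nabla w_n|^2\big).$$
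Together with (7.1)–(7.3), these estimates give
$$\limsup_n\mathcal F_{\varepsilon_n}(u_n)\le(1+\kappa)\Big(\int_{J_s}\hat\sigma\,d\mathcal H^{N-1}+\kappa\Big)+\frac C\kappa\big(\theta^2+\omega(3k\theta)\big)+\frac{C_\theta}\kappa\sqrt{\omega(2\eta)}. \tag{7.4}$$

**Step 4: Comparison of the densities.** By translation,
$$\hat\sigma=\inf_r\big[d_{W^-}(u^-,r+\rho^-)+d_{W^+}(r+\rho^+,u^+)\big].$$
Since $W$ is bounded and $\widehat W^-(s^-)=0$, estimate (4.1) yields the two bounds
$$\hat\sigma\le\sigma_u+C|\rho^+-\rho^-|,\qquad\hat\sigma\le2|s^+-s^-|\sqrt{\omega(|s^+-s^-|)}. \tag{7.5}$$
We split $J_s$ into three parts.

- On $\Sigma_{\mathcal E}$ we use the first bound, with $|\rho^+-\rho^-|\le2\theta+2\eta$.
- Outside $\Sigma_{\mathcal E}$ the function $v$ does not jump, so $|\rho^+-\rho^-|\le2\eta$. We use the first bound where $|\tilde u^+-\tilde u^-|>\sqrt\eta$. This set has measure at most $|D\tilde u|(\Omega)/\sqrt\eta$.
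- On the remaining part, $|s^+-s^-|\le3\sqrt\eta$, and we use the second bound.

Altogether,
$$\int_{J_s}\hat\sigma\,d\mathcal H^{N-1}\le\int_{J_u}\sigma_u\,d\mathcal H^{N-1}+C(\theta+\eta)+C_\theta\Big(\sqrt\eta+\sqrt{\omega(3\sqrt\eta)}\Big).$$
Insert this in (7.4), and let $\eta\to0$, then $\theta\to0$, and finally $\kappa\to0$. ∎

*Proof of Theorem 2.7.* We first check that (H3) makes the wells trackable. Let
$$A(h):=g(\phi(h)),\qquad B(h):=(\phi(h)/h)^2.$$
Then $A$ is a modulus, and $A(h)B(h)\to0$ by (2.1). Given $\kappa>0$, define $h_n\to0$ by $A(h_n)=\kappa\varepsilon_n$. Let $c_{i,n}$ be the mollification of $c_i$ at scale $h_n$. Then $|c_{i,n}-c_i|\le\phi(h_n)$ and $|\nabla c_{i,n}|^2\le CB(h_n)$. The integral in (7.1) is therefore at most
$$C\big(\kappa+A(h_n)B(h_n)/\kappa\big).$$
Taking $\kappa=\kappa_n\to0$ slowly enough gives (7.1).

Proposition 7.3 now gives $\mathcal F''\le\mathcal F_0$ on states of the form (3.1). Proposition 4.3 and the lower semicontinuity of $\mathcal F''$ extend this inequality to all states. The liminf inequality is Theorem 6.1. ∎

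## 8. Optimal regularity of the wells

*Proof of Theorem 2.8.* **Step 1: The wells.** We use the classical Weierstrass function
$$c(t):=\sum_{j\ge0}b^{-\alpha j}\cos(2\pi b^jt),$$
with $b$ a large integer. On a closed interval $I$ of length $h=b^{-m}$, the $m$-th term oscillates by $2h^\alpha$. The other terms together oscillate by at most
$$\Big(\frac{2\pi}{b^{1-\alpha}-1}+\frac2{b^\alpha-1}\Big)h^\alpha,$$
which is at most $h^\alpha$ for large $b$. Thus $h^\alpha\le\operatorname{osc}_Ic\le3h^\alpha$, and in particular $c\in C^{0,\alpha}$.

It follows that, for some $a>0$ independent of $I$ and $m$, there are intervals $I_1,I_2\subset I$ of length $ah$ with
$$c(t)-c(t')\ge h^\alpha/2\qquad\text{for }t\in I_1,\ t'\in I_2.$$

**Step 2: The lower bound.** Let $h$ be small and $w\in W^{1,2}(I)$. If $\operatorname{osc}_Iw\ge h^\alpha/8$, then
$$\varepsilon\int_I|w'|^2dt\ge\varepsilon h^{2\alpha-1}/64.$$
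Otherwise, $w-c$ oscillates by less than $1/2$ on $I$, and its values on $I_1$ differ from its values on $I_2$ by at least $3h^\alpha/8$. Hence $\operatorname{dist}(w-c,\{0,1\})\ge h^\alpha/8$ on all of $I_1$ or on all of $I_2$. The potential term is then at least $h^{1+q\alpha}/(C\varepsilon)$.

Sum over the $1/h$ intervals of a grid of $(0,1)$, on almost every line parallel to the $x_1$-axis. This gives
$$\inf\mathcal F_\varepsilon\ge\frac1C\min\big\{\varepsilon h^{2\alpha-2},\ h^{q\alpha}/\varepsilon\big\}.$$
Choose $h=b^{-m}$ so that $h^{1-\alpha+q\alpha/2}$ is comparable to $\varepsilon$. Then $\inf\mathcal F_\varepsilon\ge C^{-1}h^{\alpha(q+2)/2-1}$, which proves both claims. ∎

*Proof of Theorem 2.9.* **Step 1: Sufficiency.** Every $u\in\mathcal A$ has the form (3.1). By Theorem 6.1 and Proposition 7.3, it suffices to prove that the wells are trackable.

Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $\{\zeta_a\}$ on $\overline\Omega$ and mollifiers $\varrho_a$ supported in $B_1$ with the following property: $x+\varepsilon\operatorname{supp}\varrho_a\subset\Omega$ for $x\in\Omega\cap\operatorname{supp}\zeta_a$ and small $\varepsilon$. Set
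$$c_i^\varepsilon(x):=\sum_a\zeta_a(x)\int c_i(x+\varepsilon y)\varrho_a(y)\,dy.$$
Then $c_i^\varepsilon\to c_i$ uniformly. By Jensen's inequality and $\int\nabla\varrho_a=0$,
$$\|c_i^\varepsilon-c_i\|_{L^2}^2+\varepsilon^2\|\nabla c_i^\varepsilon\|_{L^2}^2\le C\varepsilon^2+C\sup_{|h|\le\varepsilon}\int_{\Omega\cap(\Omega-h)}|c_i(x+h)-c_i(x)|^2dx=o(\varepsilon).$$
The quadratic upper bound on $W$ now gives (7.1).

**Step 2: Necessity.** Let $h_n\to0$ with $h_n\neq0$, and set $\varepsilon_n:=|h_n|$. Since $\mathcal F_0(z_1)=0$, there are $u_n\to z_1$ in $L^1$ with $\mathcal F_{\varepsilon_n}(u_n)\to0$. In particular, $\varepsilon_n\|u_n\|_{W^{1,2}}^2\to0$.

Let $e_n:=\min\{\operatorname{dist}(u_n,Z),1\}$, so that $e_n^2\le CW(x,u_n)$. For $x\in\Omega$ with $y:=x+h_n\in\Omega$, set
$$A_n(x):=e_n(x)+e_n(y)+|u_n(x)-u_n(y)|.$$
Suppose that $n$ is large and $A_n(x)<\min\{1,\delta/2\}$. By separation and uniform continuity, the wells nearest to $u_n(x)$ and $u_n(y)$ have the same index $l$. Hence $|z_l(x)-z_l(y)|\le A_n(x)$. At the other points, $|z_l(x)-z_l(y)|\le CA_n(x)$ for every $l$, because the wells are bounded.

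Since the increments of the wells are comparable, $|z_i(x)-z_i(y)|\le CA_n(x)$ for all $i$. Extending $u_n$ to $\mathbb R^N$ to estimate its difference quotients, we obtain
$$\frac1{|h_n|}\int_{\Omega\cap(\Omega-h_n)}|z_i(x+h_n)-z_i(x)|^2dx\le C\mathcal F_{\varepsilon_n}(u_n)+C\varepsilon_n\|u_n\|_{W^{1,2}}^2\to0.$$
This is (2.2). ∎
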